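# Exact reflection of massive scalar waves by the noncommutative-geometry-inspired Schwarzschild black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the greybody factors (GFs) and the absorption cross section (ACS) of the Gaussian-smeared Schwarzschild black hole depend on the noncommutative parameter $\theta$ and the scalar mass $\mu$ at both ends of the spectrum. The leading high-frequency reflection amplitude, including its prefactor, is derived for every multipole $\ell$ and every $\theta>0$ up to and including extremality. Outside a discrete set of $\theta$,

$$1-\Gamma_\ell(\Omega)=\frac{\pi^2}{L^2}\,e^{-4\Omega d}\left[(1-u)^2e^{4u}+o(1)\right],\qquad L=\ln(\Omega\sqrt\theta),\quad u=\frac{\mu^2\sqrt{\theta L}}{\Omega},$$

uniformly for bounded $u$. The length $d$ is given by an explicit integral. It is always below $5.87M$, and as $\theta\to0$ it tends to $(2+\pi)M$ instead of the Schwarzschild value $2\pi M$. Smearing therefore enhances reflection by an exponentially large factor, while the mass cancels the leading reflection at $u=1$. We also prove that $\Gamma_\ell=1$ exactly at infinitely many real frequencies and values of $\theta$, and that the low-frequency GFs decrease strictly with $\theta$. The rule suggested by WKB calculations, that GFs and ACS grow with $\theta$ and fall with $\mu$, thus fails in general in both parameters.

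## I. Introduction

Noncommutative geometry motivates replacing a point mass by a Gaussian distribution of width $\sim\sqrt\theta$. The resulting noncommutative-geometry-inspired Schwarzschild black hole (NCG-Schwarzschild BH) has a regular center and an extremal remnant [1].

Its quasinormal modes have been computed by WKB and spectral methods [2,3]. Its GFs and ACS, which control absorption and Hawking emission, have been studied numerically for massless fields [4,5] and for a field coupled to the Einstein tensor [6]. Bian and Cui [7] included the scalar mass. From third-order WKB results for $\ell=1,2,3$, they concluded that the GFs and ACS increase with $\theta$ and decrease with $\mu$. The WKB formula, however, uses only the top of the barrier [8], and it departs from direct integration at low frequency and near extremality [9]. Low-frequency exponents for extremal regular black holes were obtained in Ref. [10].

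Far above a barrier, reflection is governed by complex singularities [11,12]. References [13,14] apply this idea to black holes and relate the decay rate to the location of the curvature singularity in the complex tortoise plane. Della Rocca, Pani and Sanna [15] treated regular metrics with power-law poles at finite complex radius. They found that the high-overtone limit does not commute with the removal of the regulator.

The Gaussian metric has neither a curvature singularity nor such poles, because its metric function is entire. The metric function also has infinitely many complex zeros, so the tortoise coordinate has infinitely many branches. To our knowledge, neither the singularities that control reflection nor the resulting amplitude have been determined.

This work solves that problem for the whole range of $\theta$. The key is a family of hyperbolas in the complex $r$ plane that the tortoise flow can cross in one direction only. They identify the nearest singularities exactly. The strength of these singularities vanishes logarithmically, so a first Born term gives the leading amplitude. No numerical computation is used.

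Section II introduces the background, and Sec. III gives the perturbation equation. Section IV locates the singularities. The GFs and ACS are treated in Secs. V and VI, and Sec. VII concludes. Appendix A deals with competing singularities. We set $G=c=\hbar=1$, and $a\simeq b$ means $a/b\to1$.

## II. Noncommutative-geometry-inspired Schwarzschild black hole

The line element is $ds^2=-f\,dt^2+dr^2/f+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2)$, with [1]

$$f=1-\frac{2M}{r}P,\qquad P=\frac4{\sqrt\pi}\int_0^z s^2e^{-s^2}ds,\qquad z=\frac r{2\sqrt\theta}.\tag{1}$$

Put $\xi\equiv M/\sqrt\theta$. Horizons exist for $\xi\ge\xi_c\approx1.90412$, that is, for $\theta\le\theta_c\approx0.2758M^2$. The outer horizon $r_H$ is a simple zero of $f$ for $\theta<\theta_c$ and a double zero at $\theta_c$ [1,3]. The representation $f=1-(4\xi/\sqrt\pi)z^2\int_0^1t^2e^{-z^2t^2}dt$ shows that $f$ is entire, and that it is real and positive on the imaginary axis.

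Let $w=z^2$, $H=zf$ and $C=2\xi/\sqrt\pi$. For $z$ in the open first quadrant,

$$H=z-\xi+Ce^{-w}S,\qquad S=\int_0^\infty e^{-s}\sqrt{w+s}\,ds,\qquad H_w=\frac1{2z}-Cze^{-w}.\tag{2}$$

For $s>0$ we have $0<\arg\sqrt{w+s}<\arg z$ and $|\sqrt{w+s}-z|\le s/|z|$. Therefore

$$0<\arg S<\arg z<\frac\pi2,\qquad |S-z|\le\frac1{|z|}.\tag{3}$$

For each integer $N\ge1$, let $\gamma_N$ be the line $w=t+2\pi iN$, $t\in\mathbb R$. It is a hyperbola in the $r$ plane. Since $e^{-w}$ is positive on it,

$$\operatorname{Im}H=\operatorname{Im}z+Ce^{-t}\operatorname{Im}S>0\qquad\text{on }\gamma_N.\tag{4}$$

## III. Perturbation equation for a massive scalar field

Let $x$ be the tortoise coordinate, $dx=dr/f=\sqrt\theta\,dw/H$, normalized by $x-r-2M\ln(r/2M)\to0$ at infinity. Primes denote $d/dx$. A Klein–Gordon mode $e^{-i\Omega t}Y_{\ell m}\psi/r$ with $\Omega>\mu$ satisfies

$$\psi''+(p^2-U)\psi=0,\qquad p^2=\Omega^2-\mu^2f,\qquad U=\frac{f'}{r}+\frac{\ell(\ell+1)f}{r^2}.\tag{5}$$

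The two ends of any horizontal strip in the $x$ plane are easily described. At infinity, $x=r+2M\ln(r/2M)+O(1/r)$. At the horizon, $x$ is a multiple of $\ln(r-r_H)$ plus a holomorphic function, with an additional simple pole in the extremal case. Inverting these relations shows that, in a strip of any fixed height, $r(x)$ is holomorphic for $|\operatorname{Re}x|\ge X$ with $X$ large. There $f$ is bounded and $U,f',f''=O(|x|^{-2})$. Moreover, $r\to r_H$ on the left and $\operatorname{Im}r\to\operatorname{Im}x$ on the right.

We use the standard coupled-amplitude method (see, e.g., Ref. [12]). Write $\psi=p^{-1/2}(Ae^{-i\Phi}+Be^{i\Phi})$ with $\Phi=\int_0^xp\,dx$. Variation of constants gives the exact system

$$A'=-G\,(A+Be^{2i\Phi}),\qquad B'=G\,(Ae^{-2i\Phi}+B),\tag{6}$$

$$G=\frac{U-q}{2ip},\qquad q=p^{1/2}(p^{-1/2})''=\frac{\mu^2f''}{4p^2}+\frac{5\mu^4f'^2}{16p^4}.\tag{7}$$

Take the solution with $(A,B)\to(0,1)$ at the horizon. Its complex conjugate is purely ingoing there, so the GF is given by

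$$1-\Gamma_\ell=|\mathcal R|^2,\qquad \mathcal R=\frac{A(+\infty)}{B(+\infty)}.\tag{8}$$

**Lemma 1.** *Suppose that $r(x)$ is holomorphic and that $r,p\neq0$ for $0\le\operatorname{Im}x\le h$. On the line $\operatorname{Im}x=h$, put $E=e^{2i\Phi+2\Omega h}$ and $\varepsilon=\int|G||dx|$. If $E$ and $1/E$ remain uniformly bounded while $\varepsilon\to0$, then*

$$\mathcal R=-\int_{\operatorname{Im}x=h}Ge^{2i\Phi}dx+O(\varepsilon^2e^{-2\Omega h}).\tag{9}$$

*Proof.* At fixed $\Omega$, the coefficients of Eq. (6) are holomorphic in the strip and are $O(|x|^{-2})$ at its ends. Hence the limits of $(A,B)$ at either end are the same on all horizontal lines. On the top line, $\tilde A=e^{2\Omega h}A$ satisfies $\tilde A'=-G(\tilde A+BE)$ and $B'=G(\tilde A/E+B)$. Gronwall's inequality gives $\tilde A=O(\varepsilon)$ and $B=1+O(\varepsilon)$. One iteration gives Eq. (9). ∎

For Schwarzschild, $r=2M[1+W(e^{x/2M-1})]$, where $W$ is the Lambert function. This is holomorphic and nonzero for $|\operatorname{Im}x|<2\pi M$. If $\mu^2=O(\Omega)$, then $p=\Omega+O(1)$ and $\varepsilon=O(1/\Omega)$, so

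$$1-\Gamma_\ell^{\rm Schw}=O(e^{-4\Omega h})\qquad\text{for every }h<2\pi M,\tag{10}$$

in agreement with the known exponent [13,14].

## IV. Singularities in the complex tortoise plane

Continue $x$ along $\gamma_N$, starting from $t=+\infty$, where $\operatorname{Im}x\to0$. By Eq. (4), $\operatorname{Im}x$ increases strictly as $t$ decreases. As $t\to-\infty$, $H$ grows exponentially, so $x$ converges to a finite point $x_N$ at height

$$d_N\equiv\operatorname{Im}x_N=\sqrt\theta\int_{-\infty}^{\infty}\frac{\operatorname{Im}H}{|H|^2}\bigg|_{w=t+2\pi iN}dt.\tag{11}$$

**Lemma 2.** *Let $0<\theta\le\theta_c$. The minimum $d=\min_Nd_N$ is attained on a finite set $\mathcal N$, and the points $x_N$ with $N\in\mathcal N$ are distinct. The function $r(x)$ is holomorphic and nonzero at all other points of $0\le\operatorname{Im}x\le d$. As $\zeta=x-x_N\to0$ with $\operatorname{Im}\zeta<0$, and with $\Lambda=\ln(\sqrt\theta/|\zeta|)$,*

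$$r\simeq2i\sqrt{\theta\Lambda},\qquad f\simeq-\frac{i}{\zeta}\sqrt{\frac\theta\Lambda},\qquad f'\simeq\frac{i}{\zeta^2}\sqrt{\frac\theta\Lambda},\qquad f''\simeq-\frac{2i}{\zeta^3}\sqrt{\frac\theta\Lambda}.\tag{12}$$

*Proof.* Let $0<\operatorname{Im}x<h$ be the largest strip into which $r$ continues holomorphically. The behavior at the ends implies that $h>0$ and that, if $h$ is finite, the top edge contains a singular point.

*Step 1: horizontal lines.* Each horizontal line in the strip is mapped to a trajectory of $dr/ds=f(r)$, $s\in\mathbb R$, running from $r_H$ to infinity. The real axis is invariant under this flow, so $\operatorname{Im}r>0$ throughout. The imaginary axis can be crossed only from left to right, because $f>0$ there. Hence the trajectory stays in the open first quadrant. By $w'=H/\sqrt\theta$ and Eq. (4), it crosses each $\gamma_N$ at most once, and only upward.

*Step 2: the lines $\gamma_N$.* Let $x(t)$ be the continuation of $x$ along $\gamma_N$. While $x(t)$ remains in the strip, uniqueness for the differential equation gives $w(x(t))=t+2\pi iN$. If $d_N<h$, then $w$ would be infinite at an interior point. Thus $h\le d_N$ for all $N$, and $x_N$ is singular whenever $d_N=h$.

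The curve $x(t)$ meets every horizontal line of the strip. By Step 1, it is therefore the full preimage of $\gamma_N$. Furthermore, $\operatorname{Im}w$ is bounded on $\operatorname{Re}x=X$, and a trajectory that has crossed $\gamma_N$ stays above it. Hence $0<\operatorname{Im}w<b$ for $\operatorname{Re}x\le X$, with some constant $b$.

*Step 3: the top edge.* Let $x_*$ be a singular point on the top edge, and let $\zeta=x-x_*\to0$ within the strip. Then $|w|\to\infty$, since otherwise the local existence theorem for $r'=f(r)$ would continue $r$ past $x_*$. As $\operatorname{Im}w$ is bounded, $\operatorname{Re}w$ tends to $+\infty$ or to $-\infty$. The first case is impossible, because it gives $r'=f\to1$ and hence bounded $r$.

Thus $z\simeq i|z|$ and $H\simeq Cze^{-w}$. It follows that $e^w/z\to0$ and $(e^w/z)'\to C/\sqrt\theta$. Integrating,

$$e^w\simeq\frac{C|z|}{\sqrt\theta}\,i\zeta .$$

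Consequently $\operatorname{Im}w=2\pi N+\arg(i\zeta)+o(1)$ for a fixed integer $N$. Here $\arg(i\zeta)$ ranges over $(-\pi/2,\pi/2)$ and $\operatorname{Im}w>0$, so $N\ge1$. There are points tending to $x_*$ at which $\operatorname{Im}w=2\pi N$. By Step 2, $x_*=x_N$ and $h=d_N=d$. The point $x_*$ determines $N$, and $2\pi N\le b$. This proves distinctness and finiteness.

The last display also gives $w\simeq-\Lambda$ and $w'\simeq1/\zeta$. From Eq. (2), $H_w\simeq-H$ and $H_{ww}\simeq H$, so $w''\simeq-1/\zeta^2$ and $w'''\simeq2/\zeta^3$. Differentiating $r=2\sqrt{\theta w}$ yields Eq. (12).

Finally, if $r=0$ at a regular point of the top edge, then $r'=1$ there. Points just below it would have $\operatorname{Im}r<0$, contrary to Step 1. ∎

The center $r=0$ thus plays no role. The singularities lie at $r=i\infty$, and $U\simeq1/(2\Lambda\zeta^2)$ near them. We call $\theta$ *exceptional* if $\mathcal N$ has more than one element.

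**Proposition 1.**

1. *$d<5.87M$ for all $0<\theta\le\theta_c$.*
2. *As $\theta\to0$, $d\to(2+\pi)M$, and $\alpha_N\equiv\pi N/\xi^2\to1$ for $N\in\mathcal N$.*
3. *The exceptional values of $\theta$ accumulate only at $0$.*

*Proof.* Put $H_0=z-\xi$ and $Y(\rho)=\operatorname{Im}[\rho+\ln(\rho-1)]$. If $H$ is replaced by $H_0$ in Eq. (11), the integral from $t$ to $\infty$ equals $2MY(z/\xi)$. This is the imaginary part of the Schwarzschild tortoise coordinate.

*Upper bound.* Choose $N=\lfloor\xi^2/\pi\rfloor$. Then $N\ge1$ and $\alpha=\alpha_N\in(1/2,1]$. The line $\gamma_N$ passes through $z=\xi(1+i\alpha)$ at $t_0=\xi^2(1-\alpha^2)\ge0$.

For $t\ge t_0$ we have $\operatorname{Re}z\ge\xi$. By Eq. (3), $H_\lambda=H_0+\lambda S$ satisfies $0<\arg S<\arg H_\lambda\le\pi/2$ for all $\lambda\ge0$. Hence

$$\partial_\lambda\frac{\operatorname{Im}H_\lambda}{|H_\lambda|^2}=\operatorname{Im}\frac{S}{H_\lambda^2}<0 .$$

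This part of Eq. (11) is therefore at most $2MY(1+i\alpha)=M(2\alpha+\pi)$.

For $t\le t_0$ we have $\operatorname{Im}z\ge\xi\alpha$ and $(\operatorname{Re}\sqrt{w+s})^2\le\xi^2+s$. Using $\operatorname{Im}\sqrt{w+s}=\pi N/\operatorname{Re}\sqrt{w+s}$ and Jensen's inequality, we find

$$C\operatorname{Im}S\ge\frac{C\alpha\xi^2}{\sqrt{\xi^2+1}}\ge\xi\alpha .$$

Thus $\operatorname{Im}H\ge\xi\alpha(1+e^{-t})$. The integrand of Eq. (11) is at most $1/\operatorname{Im}H$, so this part is at most $M(t_0+\ln2)/(\xi^2\alpha)$. Adding the two parts,

$$d\le M\left(\pi+\alpha+\frac1\alpha+\frac{\ln2}{\pi N}\right).\tag{13}$$

This is less than $M(\pi+5/2+\pi^{-1}\ln2)<5.87M$, and it tends to $(2+\pi)M$ as $\xi\to\infty$.

*Lower bound.* On any $\gamma_N$ with $t\ge0$, we have $|S|\le2|z|$ and $|z|\le(2+t/\pi)\operatorname{Im}z$. For $t\ge2\ln\xi$ this gives $|H-H_0|\le\epsilon\operatorname{Im}z\le\epsilon|H_0|$, where $\epsilon=O(\xi^{-1}\ln\xi)$ is independent of $N$. Since $\operatorname{Im}H\ge\operatorname{Im}H_0$,

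$$d_N\ge\frac{2M}{(1+\epsilon)^2}\,Y\!\left(\sqrt{2i\alpha_N+2\xi^{-2}\ln\xi}\right).\tag{14}$$

As $\xi\to\infty$, the last factor equals $g(\sqrt{\alpha_N})+o(1)$ uniformly in $N$, where

$$g(s)=s+\arg(s-1+is),\qquad \frac{dg}{ds}=\frac{2s(s-1)}{2s^2-2s+1}.$$

On $s\ge0$, $g$ has the unique minimum $g(1)=1+\pi/2$. Together with Eq. (13), this proves part 2. Part 3 is proved in Appendix A. ∎

## V. Greybody factors

### A. High frequency

Define

$$L=\ln(\Omega\sqrt\theta),\qquad u=\frac{\mu^2\sqrt{\theta L}}{\Omega}.\tag{15}$$

A fixed mass corresponds to $u\to0$.

**Theorem 1.** *Fix $0<\theta\le\theta_c$, $\ell\ge0$ and $u_0>0$. As $\Omega\to\infty$, uniformly for $0\le u\le u_0$,*

$$\mathcal R=-\frac{i\pi}{L}\left[(1-u)e^{2u}\sum_{N\in\mathcal N}e^{2i\Omega x_N}+o(e^{-2\Omega d})\right].\tag{16}$$

*In particular, if $\theta$ is not exceptional,*

$$1-\Gamma_\ell=\frac{\pi^2}{L^2}\,e^{-4\Omega d}\left[(1-u)^2e^{4u}+o(1)\right].\tag{17}$$

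*Proof.* We apply Lemma 1 with $h=d-1/\Omega$. In this strip $|\zeta|\ge1/\Omega$, so Eq. (12) gives $f=O(\Omega/\sqrt L)$. Also $\mu^2/\Omega=O(L^{-1/2})$. Therefore $\mu^2f/\Omega^2=O(1/L)$, so $p$ does not vanish and

$$p=\Omega-\frac{\mu^2f}{2\Omega}+O\!\left(\frac{\mu^4|f|^2}{\Omega^3}\right).$$

Integrate vertically from the real axis. Using $f\,dx=dr$ and $\int|f|^2|dx|=O(\Omega)$, we obtain

$$\Phi(s+ih)=\Phi(s)+i\Omega h-\frac{\mu^2}{2\Omega}\left[r(s+ih)-r(s)\right]+O(1/L).\tag{18}$$

The bracket is $O(\sqrt L)$ and $\Phi(s)$ is real, so $E$ and $1/E$ are bounded. For bounded $s$ we also have $\Phi(s)=\Omega s+o(1)$.

Near $x_N$, set $x=x_N+\tau/\Omega$ with $\operatorname{Im}\tau=-1$. At fixed $\tau$, Eqs. (7), (12) and (18) give

$$e^{2i\Phi}\simeq e^{2i\Omega x_N+2i\tau+2u},\qquad G\,dx=\frac1{4iL}\left[\frac1{\tau^2}+\frac{iu}{\tau^3}+o(1)\right]d\tau.\tag{19}$$

The first term in the bracket comes from $f'/r$, and the second from $\mu^2f''/(4p^2)$. The centrifugal term and the last term of $q$ are of lower order.

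For $|\zeta|\le\Omega^{-1/2}$ we have $\Lambda\ge L/2-O(1)$. The same equations then give the majorant

$$L\,|G||dx|\le\text{const}\times|\tau|^{-2}|d\tau| .$$

The rest of the line contributes $O(\Omega^{-1/2})$ to $\int|G||dx|$. Hence $\varepsilon=O(1/L)$, and the error in Eq. (9) is $O(L^{-2}e^{-2\Omega d})$.

Dominated convergence now reduces the contribution of each $x_N$ to

$$\int_{\operatorname{Im}\tau=-1}\left(\frac1{\tau^2}+\frac{iu}{\tau^3}\right)e^{2i\tau}d\tau=-4\pi(1-u),$$

which is evaluated by closing the contour upward. Substitution into Eq. (9) proves Eq. (16). ∎

**Corollary.** *Fix $\ell$ and a nonexceptional $\theta\in(0,\theta_c]$.*

1. *For fixed $\mu$ and all sufficiently large $\Omega$,*
$$1-\Gamma_\ell\ge e^{M\Omega/2}\,\big(1-\Gamma_\ell^{\rm Schw}\big),\qquad\text{and}\qquad \Gamma_\ell<\Gamma_\ell^{\rm Schw}.$$
2. *At every sufficiently large $\Omega$, the GF is not monotonic in $\mu$:*
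$$\Gamma_\ell\big|_{u=1/2}<\Gamma_\ell\big|_{\mu=0}<\Gamma_\ell\big|_{u=1}.$$

*For exceptional $\theta$, both statements hold on an unbounded set of frequencies.*

*Proof.* For part 1, compare Eq. (17), where $4d<23.48M$, with Eq. (10) at $h=6M$. For part 2, the function $(1-u)^2e^{4u}$ takes the values $e^2/4$, $1$ and $0$ at $u=1/2$, $0$ and $1$, respectively.

For exceptional $\theta$, the leading term of Eq. (17) is multiplied by $|\sum_{\mathcal N}e^{2i\Omega\operatorname{Re}x_N}|^2$. The $\operatorname{Re}x_N$ are distinct, so the mean of this factor over $\Omega$ is $|\mathcal N|\ge2$. It therefore exceeds $1$ on an unbounded set. ∎

At $\mu^2=\Omega/\sqrt{\theta L}$, the mass term cancels the leading geometric reflection, and the massive field is transmitted better than the massless one. Proposition 1 also shows that the commutative limit is singular. The decay rate $4d$ tends to $(8+4\pi)M$ as $\theta\to0$, whereas it is $8\pi M$ at $\theta=0$.

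When two singularities compete, their interference can remove the reflection altogether.

**Theorem 2.** *There is a sequence of exceptional values $\theta_j\to0$ with the following property. For every $j$, every $\ell$ and every $\mu\ge0$, there are pairs $(\theta,\Omega)$ with $\theta\to\theta_j$ and $\Omega\to\infty$ at which $\Gamma_\ell=1$ exactly.*

The proof is in Appendix A.

### B. Low frequency

Let $R$ be the regular static massless solution,

$$\partial_r(r^2f\,\partial_rR)=\ell(\ell+1)R,\qquad R(r_H)=1,\qquad R\simeq c_\ell r^\ell\quad(r\to\infty).$$

Put $k=\sqrt{\Omega^2-\mu^2}$. For $\theta<\theta_c$, and $\Omega\to0$ at fixed $\mu/\Omega<1$, the standard matching argument [16] gives

$$\Gamma_\ell\simeq\frac{4\,\Omega\,k^{2\ell+1}r_H^2}{[(2\ell+1)!!\,c_\ell]^2}.\tag{20}$$

We recall the steps. One has $\Gamma_\ell=4\Omega k/|\mathcal W|^2$, where $\mathcal W$ is the Wronskian of the unit-amplitude solutions that are ingoing at the horizon and outgoing at infinity. The potential decays exponentially at the horizon, so the first solution tends to $rR/r_H$.

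At infinity, $\sqrt f\,\psi$ obeys a Coulomb equation in $r$ with Sommerfeld parameter $O(\Omega)$ and index $\ell+O(\Omega^2)$. The remaining potential is $O(r^{-3})$, uniformly in $\Omega$. Its Volterra equation shows that $k^\ell$ times the second solution tends, up to a phase, to the static solution behaving as $(2\ell-1)!!\,r^{-\ell}$. Hence $|\mathcal W|\simeq(2\ell+1)!!\,c_\ell/(r_Hk^\ell)$, which is Eq. (20).

**Theorem 3.** *For every $\ell$, the coefficient $r_H^2/c_\ell^2$ in Eq. (20) is strictly decreasing on $0\le\theta<\theta_c$.*

*Proof.* Use $s=-\ln(1-f)\in[0,\infty)$ as the radial coordinate. Then $r\,ds/dr=1-\eta$, where

$$\eta=\frac{d\ln P}{d\ln z}=\left[\int_0^1t^2e^{z^2(1-t^2)}dt\right]^{-1}.$$

This function decreases strictly with $z$, and $\eta<1$ for $r\ge r_H$. At $\theta=0$ one has $\eta=0$.

At fixed $s$ we have $\xi P/z=e^{-s}$. Increasing $\theta$ therefore lowers $z$ and raises $\eta$. It also lowers $r_H=2MP|_{s=0}$. Since $c_0=1$, this settles $\ell=0$.

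For $\ell\ge1$, the function $y=rf\,\partial_r\ln R$ satisfies

$$(1-\eta)\frac{dy}{ds}=F\equiv\ell(\ell+1)-y-\frac{y^2}{f},\qquad f=1-e^{-s},\tag{21}$$

with $y\simeq\ell(\ell+1)s/(1-\eta)$ as $s\to0$. The following three statements hold for small $s$, and none can fail at a first point.

- $F>0$. At a first zero we would have $dy/ds=0$, and hence $dF/ds>0$.
- $y>\ell f$. At a first contact, $dy/ds\ge\ell(\ell+1)(1-f)>\ell\,df/ds$.
- The solution with larger $\theta$ has larger $y$. At a first contact, the two solutions share the same $F>0$, and the one with larger $\eta$ has the larger slope.

Consequently

$$\ln(c_\ell r_H^\ell)=\int_0^\infty\left(\frac yf-\ell\right)\frac{ds}{1-\eta}$$

increases with $\theta$. The claim follows from $r_H^2/c_\ell^2=r_H^{2\ell+2}/(c_\ell r_H^\ell)^2$. ∎

## VI. Absorption cross section

For a massive field, the partial ACS is [8,16]

$$\sigma_\ell=\frac{\pi(2\ell+1)}{\Omega^2-\mu^2}\,\Gamma_\ell.\tag{22}$$

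Reference [7] uses $\Omega^2$ in the denominator, which agrees with Eq. (22) only for $\mu=0$.

The prefactor does not depend on $\theta$. By Theorem 3, every $\sigma_\ell$ decreases with $\theta$ in the low-frequency limit. By the Corollary, for nonexceptional $\theta$ it also lies below its Schwarzschild value at all sufficiently high frequencies.

For fixed $\mu>0$, Theorem 1 gives

$$\frac{\sigma_\ell(\mu)}{\sigma_\ell(0)}=1+\frac{\mu^2}{\Omega^2}+O(\Omega^{-4}),$$

so the mass increases the partial ACS at high frequency. With the normalization of Ref. [7], the partial ACS is instead nonmonotonic in $\mu$, by part 2 of the Corollary.

The known limits of the total massless ACS have the same dependence on $\theta$. They are $4\pi r_H^2$ at low frequency [17] and $\pi/\max_{r>r_H}(f/r^2)$ at high frequency [18]. Both decrease with $\theta$, because $f$ increases with $\theta$ at each $r$.

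## VII. Conclusion and outlook

We have located the nearest singularities of $r(x)$ for every NCG-Schwarzschild BH, including the extremal one. From them we derived the leading reflection amplitude of a massive scalar field.

At low frequency, smearing lowers the GFs. At high frequency, outside a discrete set of $\theta$, it raises the reflection probability by an exponentially large factor, with a decay rate that does not return to the Schwarzschild one as $\theta\to0$. The mass can raise the GFs, and total transmission occurs at infinitely many parameter values. These results replace the monotonicity rule of Ref. [7] in the regimes where exact asymptotics are available.

The theorems are asymptotic, and the expansion parameter in Theorem 1 is only $1/\ln\Omega$. They do not decide the sign of the $\theta$ dependence in the finite window near the barrier top tabulated in Ref. [7], and they make no claim about quasinormal frequencies. Natural next questions are whether $d$ is monotonic in $\theta$, and what replaces Eq. (16) when $\mu$ is comparable to $\Omega$.

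## Appendix A: Competing singularities

**Residue formula.** We first show that $H$ has exactly one zero $w_N$, which is simple, between $\gamma_N$ and $\gamma_{N+1}$. On both lines $\operatorname{Im}H>0$. Far to the right, $H\simeq z$. Far to the left, $H\simeq Cze^{-w}$, whose argument increases by $2\pi$ on going down from $\gamma_{N+1}$ to $\gamma_N$. The winding number is therefore one, for every $\xi>0$.

By the residue theorem and Eq. (2),

$$x_{N+1}-x_N=\frac{2\pi i\sqrt\theta}{J_N},\qquad J_N=H_w(w_N)=\left[\frac1{2z}+(z-\xi)\frac zS\right]_{w=w_N}.\tag{A1}$$

Thus $d_{N+1}-d_N$ is real-analytic in $\xi$ and has the sign of $\operatorname{Re}J_N$.

**Proof of Proposition 1, part 3.** Fix $N$ and let $\xi\to\infty$. Then $H/\xi\to-P$. The same winding count applies to $-P$, which has positive imaginary part on both lines and tends to $-1$ on the right. By Hurwitz's theorem, $w_N$ converges to the zero of $P$ between the lines. Hence $J_N/\xi\to-z/S$, which has negative real part by Eq. (3).

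So $d_1>d_2>\dots>d_n$ for fixed $n$ and large $\xi$, and no difference $d_N-d_{N'}$ vanishes identically. By Eq. (14), only finitely many $N$ can be minimizers on a compact subset of $(0,\theta_c]$. Analyticity then leaves only finitely many exceptional values in that subset. ∎

**Crossings at small $\theta$.** Let $\xi\to\infty$ with $\alpha_N\to1$. The zeros of $H$ solve

$$w-\ln\frac{CS}{\xi-z}\in2\pi i\mathbb Z .$$

In the disc $|w-2i\xi^2|\le\xi^2/2$, the logarithm equals $\ln\xi+O(1)$ and has derivative $O(\xi^{-2})$. Its imaginary part tends to $3\pi/4$ when $z\simeq\xi(1+i)$. The contraction principle therefore gives

$$w_N=2\pi iN+O(\ln\xi),\qquad w_{N+1}-w_N\to2\pi i .$$

By Eq. (3) and Cauchy's estimate, the bracket in Eq. (A1) has $w$ derivative $\simeq1/(2z)$ there. Hence

$$J_N\simeq i\xi,\qquad J_{N+1}-J_N\simeq\frac{\pi(1+i)}{2\xi}.$$

Thus $\operatorname{Re}J_N$ increases strictly with $N$ in the range containing the minimizers. For small $\theta$, the set $\mathcal N$ therefore consists of one integer or of two consecutive integers. Moreover, $\Delta\equiv x_{N+1}-x_N\simeq2\pi\theta/M$, so $\operatorname{Re}\Delta>0$.

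Away from exceptional values the minimizer is locally constant, and it diverges as $\theta\to0$. It must therefore jump at a sequence $\theta_j\to0$. At each such point $\mathcal N=\{N,N+1\}$, and $\operatorname{Im}\Delta$ changes sign.

**Uniformity in $\theta$.** Equation (16) remains true along any sequence $\theta\to\theta_*\in(0,\theta_c)$, $\Omega\to\infty$. The sum then runs over $\mathcal N(\theta_*)$, and $x_N$ and $d$ are evaluated at $\theta$.

To see this, note that the estimates at the two ends are locally uniform in $\theta$. In the remaining compact region, outside small discs around the points $x_N(\theta_*)$, the function $r(x)$ stays bounded and away from zero by continuous dependence on $\theta$. For $\operatorname{Re}w\le-K$ with $K$ large, and $0<\operatorname{Im}w<b$, the relation

$$x-x_N=\sqrt\theta\int_{-\infty}^w\frac{dw}H=\frac{\sqrt\theta\,e^w}{Cz}\left[1+O(1/|w|)\right]\tag{A2}$$

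has an error that is uniform in $\theta$. It holds where the preimage of $\gamma_N$ enters the disc. It then extends to the whole part of the disc in the strip, because for a sufficiently small disc its right side exceeds the diameter on $\operatorname{Re}w=-K$. Hence Eq. (12) is uniform.

The integration line now passes a distance $[1+\Omega(d_N-d)]/\Omega$ below $x_N$. Along a subsequence on which $\Omega(d_N-d)$ is bounded, the $\tau$ integral is unchanged. If this quantity diverges, the majorant in the proof of Theorem 1 makes the contribution of $x_N$ negligible, and the corresponding term of Eq. (16) is negligible too.

**Proof of Theorem 2.** Fix $\ell$ and $\mu$, so that $u\to0$. Choose a small closed interval $I$ around $\theta_j$ such that $\mathcal N\subset\{N,N+1\}$ and $\operatorname{Re}\Delta>0$ on $I$, and $\operatorname{Im}\Delta$ has opposite nonzero signs at the endpoints. Uniformly on $I$,

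$$Z\equiv\frac{iL}{\pi}e^{-2i\Omega x_N}\mathcal R=1+e^{2i\Omega\Delta}+o\!\left(1+|e^{2i\Omega\Delta}|\right).\tag{A3}$$

For a large integer $n$, consider the curvilinear rectangle

$$\theta\in I,\qquad 2\pi n\le2\Omega\operatorname{Re}\Delta(\theta)\le2\pi(n+1).$$

On the two sides of constant phase, $e^{2i\Omega\Delta}$ is positive. On one of the other two sides it is exponentially small. On the last side it is exponentially large and winds once around the origin.

Hence $1+e^{2i\Omega\Delta}$ has winding number $\pm1$ on the boundary, and it dominates the error in Eq. (A3) there. The continuous function $Z$ has the same winding number, so it vanishes inside the rectangle. At that point $\Gamma_\ell=1$. Shrinking $I$ and letting $n\to\infty$ completes the proof. ∎
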